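\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hq}{\mathcal{H}_q}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGU}{\mathrm{PGU}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{On the finite fields carrying a maximal curve\\ not covered by the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve covered by the Hermitian curve over $\F_{q^2}$ attains the Hasse--Weil bound. Giulietti and Korchm\'aros showed that the converse fails when $q>8$ is a cube, which leaves the problem of deciding for which other $q$ it fails. We prove that it fails for every $q=p^s$ with $p\geq5$ and $s\geq3$, and for $p=2,3$ whenever $s\neq4$ is composite. This includes exponents $s$ that are powers of $2$, for which the generalised Giulietti--Korchm\'aros curves are not defined. Our examples are Kummer covers of the line given by the Dickson invariant of $\PGL_2$. Their maximality follows from a count of involutions. They are not covered by the Hermitian curve because their automorphisms would have to lift to it.
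\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$ and put $k=\F_{q^2}$. By a curve we mean a smooth, projective, geometrically irreducible curve over $k$. A curve $C$ of genus $g$ is \emph{maximal} if it attains the Hasse--Weil bound, that is, if
\begin{equation}\label{max}
\#C(k)=q^2+1+2gq=(q+1)^2+q(2g-2).
\end{equation}
Equivalently, all eigenvalues of Frobenius on its Jacobian equal $-q$. The standard example is the \emph{Hermitian curve}
\[
\Hq:\quad v^q+v=u^{q+1},
\]
which has genus $q(q-1)/2$ and $q^3+1$ rational points. It is the largest maximal curve.

\begin{thm}[Ihara \cite{Ihara}, R\"uck--Stichtenoth \cite{RS}]
A maximal curve has genus at most $q(q-1)/2$, with equality only if it is isomorphic to $\Hq$.
\end{thm}

We say that $C$ is \emph{covered} by $\Hq$ if there is a non-constant morphism $\Hq\to C$ over $k$. The following observation is usually attributed to Serre, see \cite{Lachaud}.

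\begin{thm}\label{Serre}
Every curve covered by $\Hq$ is maximal.
\end{thm}

Since $\Hq$ has the large automorphism group $\PGU_3(q)$, this produces many maximal curves \cite{GSX}, and for a long time it was unknown whether it produces all of them. Garcia and Stichtenoth \cite{GS} found a maximal curve for $q=27$ that is not a \emph{Galois} quotient of $\Hq$. The first curves admitting no covering at all appeared in 2009.

\begin{thm}[Giulietti--Korchm\'aros \cite{GK}]\label{GKthm}
If $q=Q^3$ with $Q>2$, there is a maximal curve over $\F_{q^2}$ that is not covered by $\Hq$.
\end{thm}

Their proof uses the fact that the degree $d$ of a separable covering $\Hq\to C$, with $C$ of genus $g\geq2$, satisfies
\begin{equation}\label{degree}
\frac{q^3+1}{\#C(k)}\leq d\leq\frac{q^2-q-2}{2g-2}.
\end{equation}
The first inequality counts rational points and the second is the Riemann--Hurwitz formula. For their curves no integer $d$ satisfies both. Further examples for cubes $q$ were given in \cite{TTT}.

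It is natural to ask for which $q$ the conclusion of Theorem \ref{GKthm} holds. Garcia, G\"uneri and Stichtenoth \cite{GGS}, and later Beelen and Montanucci \cite{BM}, extended the construction to $q=Q^n$ with $n$ odd. For $n\geq5$ the bounds \eqref{degree} give no contradiction, and the results of Duursma and Mak \cite{DM} and of \cite{BM} on these curves concern Galois coverings only. If $q=p^s$ and $s$ is a power of $2$, none of these families is defined.

Our aim is to extend Theorem \ref{GKthm} to all exponents $s\geq3$ in characteristic $p\geq5$, using a single family of curves.

\subsection{Kummer covers given by the Dickson invariant}

Let $Q$ be a power of $p$ and let $q=Q^n$ with $n\geq1$. Throughout, we write
\[
\delta=\gcd(2,Q-1),\qquad m=\frac{q+1}{\delta},\qquad
e=\gcd(q+1,Q+1)=\begin{cases}\delta&\text{if $n$ is even,}\\ Q+1&\text{if $n$ is odd.}\end{cases}
\]
The \emph{Dickson invariant} \cite{Dickson} of $\PGL_2(\F_Q)$ is the rational function
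\[
D(x)=\frac{(x^{Q^2}-x)^{Q+1}}{(x^Q-x)^{Q^2+1}}.
\]
It is a square when $Q$ is odd. We let $\X_{Q,n}$ be the smooth projective model over $k$ of
\begin{equation}\label{curve}
z^m=E(x),\qquad\text{where}\quad E(x)=\frac{(x^{Q^2}-x)^{(Q+1)/\delta}}{(x^Q-x)^{(Q^2+1)/\delta}},
\end{equation}
so that $E^\delta=D$.

\begin{exmp}
For $n=2$ the function $z'=z(x^Q-x)$ satisfies $z'^{\,m}=(x^q-x)^{(Q+1)/\delta}$. Over $\bar k$, the curve $\X_{Q,2}$ is therefore covered by $u^{q+1}=x^q-x$, which is a model of $\Hq$. This is why we shall assume $n\geq3$.
\end{exmp}

For odd $n\geq3$, the curve $\X_{Q,n}$ is geometrically a quotient of degree $\delta$ of the curve of Beelen and Montanucci \cite{BM}. We do not use this fact. For even $n\geq4$ the curves are, as far as we know, new.

\subsection{Results}

\subsubsection{Results for $\X_{Q,n}$}

Put
\[
b=Q+1+(Q^2-Q)\,e/\delta .
\]

\begin{thm}\label{MainA}
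For every prime power $Q$ and every $n\geq1$, the curve $\X_{Q,n}$ is maximal over $\F_{q^2}$. Its genus $g$ is given by $2g-2=m(Q^2-1)-b$.
\end{thm}

\begin{thm}\label{MainB}
If $Q\geq4$ and $n\geq3$, then $\X_{Q,n}$ is not covered by $\Hq$.
\end{thm}

The covering in Theorem \ref{MainB} is not assumed to be Galois or separable. The two theorems give the promised extension of Theorem \ref{GKthm}.

\begin{cor}\label{MainC}
Let $q=p^s$. Suppose that $p\geq5$ and $s\geq3$, or that $p\in\{2,3\}$ and $s\neq4$ is composite. Then there is a maximal curve over $\F_{q^2}$ that is not covered by $\Hq$.
\end{cor}

This does not decide the question for every $q$. We prove nothing for $q=p$ and $q=p^2$, nor for $p\in\{2,3\}$ when $s$ is $4$ or a prime.

For even $n$, the genus of $\X_{Q,n}$ is $(m-1)(Q^2-1)/2$. This is also the genus of a Galois quotient of $\Hq$, with equation $u^m=L(v)$ for a separable additive polynomial $L$ of degree $Q^2$. So in this case no argument that sees only the genus and the zeta function can prove Theorem \ref{MainB}, even for Galois coverings.

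\begin{exmp}
For $Q=4$ and $n=4$ we obtain the curve
\[
z^{257}=\frac{(x^{16}+x)^5}{(x^4+x)^{17}}
\]
of genus $1920$, with $1048577$ points over $\F_{2^{16}}$. The bounds \eqref{degree} allow $d=16$ and $d=17$, but neither degree occurs. For $Q=5$ and $n=4$ we obtain the curve
\[
z^{313}=\frac{(x^{25}-x)^3}{(x^5-x)^{13}}
\]
of genus $3744$, with $5070626$ points over $\F_{5^8}$.
\end{exmp}

\subsubsection{Results for coverings by $\Hq$}

The obstruction that we use in place of \eqref{degree} is that automorphisms lift.

\begin{prop}\label{Lift}
Let $q\geq4$, and let $f\colon\Hq\to C$ be a separable morphism of degree $d$ over $k$ onto a curve of genus $g\geq2$. Then for every $\sigma\in\Aut_k(C)$,
\[
\#\{\tau\in\Aut_k(\Hq)\mid f\circ\tau=\sigma\circ f\}>d\left(1-\frac{7(q+1)}{2g-2}\right).
\]
In particular, if $2g-2\geq7(q+1)$, every automorphism of $C$ over $k$ lifts to $\Hq$.
\end{prop}

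\section{Proofs}

Write
\[
N=\#\Hq(k)=q^3+1,\qquad \chi=2g(\Hq)-2=(q+1)(q-2).
\]
Note that $(q+1)\chi=q^3-3q-2<N$. Our first lemma is a relative form of Ihara's argument \cite{Ihara}, which compares the points over $k$ with those over its quadratic extension.

\begin{lem}\label{Ihara}
If a curve $Y$ admits a non-constant morphism to $\Hq$ over $k$, then
\[
\#Y(k)\leq N+\frac{q}{\sqrt2}\bigl(2g(Y)-2-\chi\bigr).
\]
\end{lem}

\begin{proof}
The Frobenius eigenvalues of $\Hq$ all equal $-q$, so
$\#\Hq(\F_{q^4})=q^4+1-q(q-1)q^2=N$.
These eigenvalues occur, with multiplicity, among those of $Y$. There are $h=2g(Y)-2-\chi$ further eigenvalues, which we write as $q\exp(i\theta_j)$ with $\theta_j$ real. Then
\[
\#Y(k)=N-q\sum_{j=1}^h\cos\theta_j,\qquad
\#Y(\F_{q^4})=N-q^2\sum_{j=1}^h(2\cos^2\theta_j-1).
\]
We may assume $\#Y(k)\geq N$. Then also $\#Y(\F_{q^4})\geq N$, so $\sum\cos^2\theta_j\leq h/2$. The Cauchy--Schwarz inequality gives $|\sum\cos\theta_j|\leq h/\sqrt2$.
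\end{proof}

\subsection{Counting points on $\X_{Q,n}$}

Put $\Gamma=\PGL_2(\F_Q)$ and $\Omega=\PP^1(\F_{Q^2})$. The function $D$ has a zero of order $Q+1$ at each point of $\F_{Q^2}\setminus\F_Q$ and a pole of order $Q^2-Q$ at each point of $\PP^1(\F_Q)$. It has no other zeros or poles, so its degree is $Q^3-Q=|\Gamma|$. With $x_i=x^{Q^i}$ we have
\[
D(x)=\frac{(x_2-x_0)(x_3-x_1)}{(x_1-x_0)(x_3-x_2)}.
\]
This is a cross-ratio, and $\Gamma$ commutes with the $Q$-th power map, so $D$ is $\Gamma$-invariant. Hence $D$ is the quotient map $\PP^1\to\PP^1/\Gamma$, and its fibres are the $\Gamma$-orbits. The fixed points of non-trivial elements of $\Gamma$ lie in $\Omega$.

\begin{lem}\label{Count}
The set $S=\{x\in k\setminus\Omega\mid D(x)\in\F_q\}$ has $(Q^2-1+\delta)q+\delta-\delta b$ elements.
\end{lem}

\begin{proof}
Let $x\in\PP^1(\bar k)\setminus\Omega$. Since $D(x)^q=D(x^q)$, we have $D(x)\in\F_q$ if and only if $x^q=\gamma x$ for some $\gamma\in\Gamma$, and this $\gamma$ is unique. In that case $x^{q^2}=\gamma^2x$, so $x\in k$ if and only if $\gamma^2=1$. Thus $|S|$ is the number of pairs $(x,\gamma)$ with
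\begin{equation}\label{pairs}
\gamma^2=1,\qquad x^q=\gamma x
\end{equation}
and $x\notin\Omega$.

The invertible matrices of trace zero give $Q^2$ elements of $\Gamma$. These are the involutions, together with the identity if $Q$ is even. So $\gamma^2=1$ has $Q^2-1+\delta$ solutions. For each of them, the map $x\mapsto\gamma^{-1}(x^q)$ has degree $q$ and zero differential, so it has exactly $q+1$ fixed points in $\PP^1(\bar k)$.

It remains to remove the solutions of \eqref{pairs} with $x\in\Omega$.
\begin{itemize}
\item Let $x\in\PP^1(\F_Q)$. Then $\gamma$ lies in the stabiliser of $x$, which is the affine group of $\F_Q$. This group has $Q-1+\delta$ elements of square $1$.
\item Let $x\in\F_{Q^2}\setminus\F_Q$ and let $n$ be even. Then $\gamma$ lies in the stabiliser of $x$, which is cyclic of order $Q+1$. This gives $\delta=e$ choices.
\item Let $x\in\F_{Q^2}\setminus\F_Q$ and let $n$ be odd. There are $Q+1=e$ elements with $\gamma x=x^Q$. Each of them interchanges $x$ and $x^Q$, and is therefore an involution.
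\end{itemize}
Altogether,
\[
|S|=(Q^2-1+\delta)(q+1)-(Q+1)(Q-1+\delta)-(Q^2-Q)e=(Q^2-1+\delta)q+\delta-\delta b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainA}]
The poles of $E$ have order $Q(Q-1)/\delta$. This is prime to $m$, because $\gcd(q+1,Q-1)=\delta$. So \eqref{curve} defines a geometrically irreducible tame cyclic cover of the $x$-line of degree $m$, totally ramified over $\PP^1(\F_Q)$. Over each point of $\F_{Q^2}\setminus\F_Q$ it has $\gcd(m,(Q+1)/\delta)=e/\delta$ geometric points, and it is unramified outside $\Omega$. There are thus $b$ points over $\Omega$, and
\[
2g-2=-2m+m(Q^2+1)-b=m(Q^2-1)-b.
\]

These $b$ points are rational. This is clear for the totally ramified ones, so we need only consider odd $n$ and the points over $a\in\F_{Q^2}\setminus\F_Q$. The function $w=z^{(q+1)/(Q+1)}/(x^{Q^2}-x)$ satisfies
\[
w^{e/\delta}=(x^Q-x)^{-(Q^2+1)/\delta},
\]
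and the $e/\delta$ points over $a$ are distinguished by the value of $w$. Put $c=a^Q-a$. Then $c^Q=-c$, so at these points $w^{Q+1}=c^{-2}\in\F_Q^*$. Hence $w\in\F_{Q^2}\subset k$, and each point is fixed by the Frobenius of $k$.

The map $z\mapsto z^{q+1}$ sends $k^*$ onto $\F_q^*$. So there are $(q+1)|S|$ pairs $(x,z)\in k^2$ with $x\notin\Omega$ and $z^{q+1}=D(x)$. If $\delta=2$, each pair satisfies $z^m=\pm E(x)$, and multiplying $z$ by a primitive $(q+1)$-th root of unity changes the sign. For both values of $\delta$, exactly $m|S|$ of the pairs therefore satisfy \eqref{curve}. By Lemma \ref{Count},
\[
\#\X_{Q,n}(k)=m|S|+b=qm(Q^2-1)+(q+1)^2-qb=(q+1)^2+q(2g-2),
\]
which is \eqref{max}.
\end{proof}

\subsection{Lifting automorphisms}

We count the rational points of a fibre product in two ways.

\begin{proof}[Proof of Proposition \ref{Lift}]
Let $t$ be the number of $\tau$ with $f\circ\tau=\sigma\circ f$. Let $R$ be the different of $f$, and put
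\[
\rho=\deg R=\chi-d(2g-2)\geq0.
\]
Consider the fibre product
\[
Z=\{(P,P')\in\Hq\times\Hq\mid\sigma f(P)=f(P')\},
\]
with projections $\pi_1,\pi_2$. Let $\nu$ be the number of points $(P,P')\in Z(k)$ for which $f$ is unramified at $P'$.

\emph{Lower bound for $\nu$.} For $x\in C(k)$, let $n_1(x)$ and $n_2(x)$ be the numbers of rational preimages of $x$ under $\sigma f$ and $f$. Both functions have sum $N$ and are bounded by $d$. Summing the inequality $(d-n_1(x))(d-n_2(x))\geq0$ over $x$ gives
\[
\#Z(k)=\sum_x n_1(x)n_2(x)\geq2dN-d^2\,\#C(k).
\]
The curve $C$ is maximal by Theorem \ref{Serre}, so
\[
d\,\#C(k)=d(q+1)^2+q(\chi-\rho)\leq d(q+1)^2+N-q\rho.
\]
At most $d\rho$ points of $Z$ have $P'$ in the support of $R$. Hence
\begin{equation}\label{lower}
\nu\geq dN-d^2(q+1)^2+d(q-1)\rho.
\end{equation}

\emph{Upper bound for $\nu$.} The map $\pi_1$ is a base change of $f$, so it is finite, flat and generically \'etale of degree $d$. Let $Y_i$ be the normalisations of the irreducible components of $Z$ over $k$, and let $d_i$ be the degree of $\pi_1$ on $Y_i$. Then $\sum d_i=d$. Since $\sigma f\pi_1=f\pi_2$, the degree of $\pi_2$ on $Y_i$ is also $d_i$. The components with $d_i=1$ are therefore the graphs of the $t$ automorphisms $\tau$, and each has $N$ rational points.

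At a point counted by $\nu$ the map $\pi_1$ is \'etale, so $Z$ is smooth there. Such a point lies on a single component, that component is geometrically irreducible, and the point lifts to a rational point of its normalisation.

Let $Y_i$ be geometrically irreducible with $d_i\geq2$. The different of $\pi_1\colon Y_i\to\Hq$ is at most $\pi_2^*R$. To see this, pass to completions over $\bar k$. The extension of local rings given by $f$ is generated by one element $\xi$, and $R$ is defined by $\varphi'(\xi)$, where $\varphi$ is the minimal polynomial of $\xi$. The same integral element $\xi$ generates the extension of local fields given by $\pi_1$, and its minimal polynomial there divides $\varphi$. So the different of $\pi_1$ divides $\varphi'(\xi)$, as claimed.

It follows that $2g(Y_i)-2\leq d_i(\chi+\rho)$. Put $\theta=\frac12\bigl(1+\frac1{\sqrt2}\bigr)$. By Lemma \ref{Ihara} and $q\chi<N$,
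\[
\#Y_i(k)\leq\Bigl(1+\frac{d_i-1}{\sqrt2}\Bigr)N+\frac{d_iq\rho}{\sqrt2}
\leq d_i\Bigl(\theta N+\frac{q\rho}{\sqrt2}\Bigr),
\]
where the last step uses $d_i\geq2$. Summing over the components gives
\begin{equation}\label{upper}
\nu\leq tN+(d-t)\theta N+\frac{dq\rho}{\sqrt2}.
\end{equation}

\emph{Comparison.} As $q\geq4$, we have $q-1\geq q/\sqrt2$. So \eqref{lower} and \eqref{upper} imply
\[
(1-\theta)(d-t)N\leq d^2(q+1)^2.
\]
Now $1/(1-\theta)=4+2\sqrt2<7$, $d\leq\chi/(2g-2)$ and $(q+1)\chi<N$. Therefore
\[
\frac{d-t}{d}<\frac{7\chi(q+1)^2}{N(2g-2)}<\frac{7(q+1)}{2g-2}.\qedhere
\]
\end{proof}

\subsection{Subgroups of $\PGU_3(q)$ with a prescribed quotient}

From now on $Q\geq4$ and $n\geq3$. Let $\mu_m\subset k^*$ be the group of $m$-th roots of unity, and put
\[
A=\PSL_2(\F_Q)\times\mu_m.
\]

We recall some standard facts, see \cite{GSX} and \cite[Appendix A]{HKT}. The group $\Aut_k(\Hq)=\PGU_3(q)$ acts on the plane by projective transformations. The stabiliser $B$ of the point at infinity $P_\infty$ of $\Hq$ is solvable and consists of the maps
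\begin{equation}\label{Borel}
(u,v)\mapsto(\lambda u+\alpha,\ \lambda^{q+1}v+\lambda\alpha^qu+\beta),
\qquad\lambda\in k^*,\quad\alpha,\beta\in k,\quad\beta^q+\beta=\alpha^{q+1}.
\end{equation}
Those with $\lambda=1$ form a Sylow $p$-subgroup $V$ of $\PGU_3(q)$. It is normal in $B$ and acts simply transitively on $\Hq(k)\setminus\{P_\infty\}$. Those with $\alpha=\beta=0$ form a complement to $V$ in $B$.

The maps $(u,v)\mapsto(u,v+\beta)$ in $V$ are the \emph{elations with centre} $P_\infty$. Elations with other centres $P\in\Hq(k)$ are defined by conjugation. A non-trivial elation preserves every line through its centre $P$. On each such line other than the tangent to $\Hq$ at $P$, its only fixed point is $P$.

We also need the following part of Dickson's classification of the finite subgroups of $\PGL_2$; see \cite[II.8.27]{Huppert} or \cite{Faber}.

\begin{lem}[Dickson]\label{DicksonLemma}
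Let $W$ be a finite subgroup of $\PGL_2(\bar k)$ whose Sylow $p$-subgroups have order $r\geq4$. If $W$ has no common fixed point on $\PP^1$, then $W$ is isomorphic to $\PSL_2(\F_r)$ or $\PGL_2(\F_r)$.
\end{lem}

In both of these groups every element has order at most $r+1$, the centre is trivial, and every non-trivial normal subgroup contains $\PSL_2(\F_r)$.

\begin{lem}\label{Group}
Let $\widetilde G$ be a subgroup of $\PGU_3(q)$, and let $\widetilde G\to A$ be a surjective homomorphism with kernel $G$. If $Q|G|<m-1$, then $|G|\leq\delta$.
\end{lem}

\begin{proof}
Let $U$ be a Sylow $p$-subgroup of $\widetilde G$, and put $r=|U|$. Its image $T$ in $A$ is a Sylow $p$-subgroup of $A$, of order $Q$. Hence
\begin{equation}\label{r}
4\leq Q\leq r\leq Q|G|<m-1.
\end{equation}
After conjugation we may assume that $U\subset V$.

\emph{Step 1: $U$ consists of elations.} Let $J$ be the preimage of $T\times\mu_m$ in $\widetilde G$. The preimage $GU$ of $T$ is normal in $J$ and has $U$ as a Sylow subgroup. By the Frattini argument, the normaliser of $U$ in $J$ maps onto $J/GU\cong\mu_m$. It therefore contains a cyclic subgroup $\Lambda$ of order $m$.

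Since $P_\infty$ is the only point of $\Hq(k)$ fixed by $U$, we have $\Lambda\subset B$. By Hall's theorem, a further conjugation in $B$ moves $\Lambda$ into the complement $\alpha=\beta=0$, and it keeps $U$ inside $V$. As $m$ divides $q+1$, we then have
\[
\Lambda=\{(u,v)\mapsto(\lambda u,v)\mid\lambda\in\mu_m\}.
\]
Conjugation by $\Lambda$ multiplies the parameter $\alpha$ of an element of $V$ by the elements of $\mu_m$. An element of $U$ with $\alpha\neq0$ would thus have $m$ distinct conjugates in $U$, contradicting \eqref{r}. So $U$ consists of elations with centre $P_\infty$. Consequently every Sylow $p$-subgroup of $\widetilde G$ consists of elations with a common centre. Let $\mathcal{P}\subset\Hq(k)$ be the set of these centres.

\emph{Step 2: $\mathcal{P}$ lies on the line $\ell\colon u=0$.} This line contains $P_\infty$. Suppose that a Sylow $p$-subgroup $U'$ consists of elations with centre $P=(u_0,v_0)$, where $u_0\neq0$. The line $\ell'\colon v=v_0$ meets $\Hq$ in $q+1$ distinct points, so it is not the tangent at $P$. Both $U'$ and $\Lambda$ preserve $\ell'$ and act faithfully on it.

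Let $W$ be the group of projective transformations of $\ell'$ that they generate. It contains $U'$ and is a quotient of a subgroup of $\widetilde G$, so its Sylow $p$-subgroups have order $r$. It has no common fixed point, because $U'$ fixes only $P$ and $\Lambda$ moves $P$. By Lemma \ref{DicksonLemma}, the elements of $W$ have order at most $r+1<m$. This is impossible, since $W$ contains $\Lambda$.

\emph{Step 3: the action on $\ell$.} The group $\widetilde G$ permutes $\mathcal{P}$. It is not solvable, because $Q\geq4$, so it does not fix $P_\infty$. Thus $\mathcal{P}$ has at least two points, and $\widetilde G$ preserves $\ell$.

Let $K$ be the kernel of the action of $\widetilde G$ on $\ell$. Its elements fix $P_\infty$ and are given by \eqref{Borel} with $\alpha=\beta=0$ and $\lambda^{q+1}=1$. So $|K|$ divides $q+1$. The Sylow $p$-subgroups of $\widetilde G/K$ have order $r$. Since $\ell$ is not a tangent, each of them fixes just one point of $\ell$, namely the centre of its elations. As $|\mathcal{P}|\geq2$, Lemma \ref{DicksonLemma} shows that $\widetilde G/K$ is $\PSL_2(\F_r)$ or $\PGL_2(\F_r)$.

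The image of $G$ in $\widetilde G/K$ is normal. It cannot contain $\PSL_2(\F_r)$, because the $p$-part of $|G|$ is $r/Q<r$. Hence $G\subset K$, and $\widetilde G/K$ is a quotient of $A$. The central subgroup $\mu_m$ of $A$ maps into the centre of $\widetilde G/K$, which is trivial. So $K$ contains the preimage of $\mu_m$ in $\widetilde G$. This gives $m|G|\leq q+1$, that is, $|G|\leq\delta$.
\end{proof}

\subsection{Proofs of the non-covering results}

\begin{proof}[Proof of Theorem \ref{MainB}]
Write $\X=\X_{Q,n}$. Since $E^\delta=D$ is $\Gamma$-invariant, $\PSL_2(\F_Q)$ acts on $E$ through a character of order at most $2$. This group is perfect for $Q\geq4$, so it fixes $E$. The maps $(x,z)\mapsto(\gamma x,\zeta z)$, with $\gamma\in\PSL_2(\F_Q)$ and $\zeta\in\mu_m$, therefore embed $A$ in $\Aut_k(\X)$.

Suppose that $f\colon\Hq\to\X$ is non-constant. It is the composite of a power of the relative Frobenius morphism and a separable morphism. As $\Hq$ is defined over $\F_p$, the target of the former is again $\Hq$. So we may assume that $f$ is separable. Let $d$ be its degree.

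We have $2\leq b\leq Q^3+1\leq q+1$, because $n\geq3$. Also $Q\geq4$ if $\delta=1$, and $Q\geq5$ if $\delta=2$. Theorem \ref{MainA} thus gives
\begin{equation}\label{genusbound}
2g-2\geq\frac{Q^2-1-\delta}{\delta}\,(q+1)\geq11(q+1)
\end{equation}
and
\[
\#\X(k)=(q+1)^2-qb+qm(Q^2-1)\leq q(q+1)\,\frac{Q^2+1}{\delta}.
\]
We insert these estimates in \eqref{degree}. Using $N>q(q+1)(q-1)$, we find
\begin{equation}\label{dlow}
d>\delta\,\frac{q-1}{Q^2+1}\geq\delta\,\frac{Q^3-1}{Q^2+1}>3\delta.
\end{equation}
Using $\delta^2Q\leq Q^2-1-\delta$, we find
\begin{equation}\label{dup}
Qd\leq\frac{\delta Q(q-2)}{Q^2-1-\delta}\leq\frac{q-2}{\delta}<m-1.
\end{equation}

Now let
\[
\widetilde G=\{\tau\in\PGU_3(q)\mid f\circ\tau=\sigma\circ f\text{ for some }\sigma\in A\}.
\]
The element $\sigma$ is determined by $\tau$, and $\tau\mapsto\sigma$ is a homomorphism $\widetilde G\to A$. By \eqref{genusbound} and Proposition \ref{Lift}, each of its fibres has more than $4d/11$ elements. So it is surjective, and by \eqref{dlow} its kernel $G$ satisfies
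\[
|G|>\frac{4d}{11}>\delta.
\]
On the other hand, $G$ is the group of covering transformations of $f$, so $|G|\leq d$. By \eqref{dup}, Lemma \ref{Group} applies and gives $|G|\leq\delta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainC}]
If $p\geq5$, take $Q=p$ and $n=s$. Otherwise let $j$ be the least prime factor of $s$, and take $Q=p^j$ and $n=s/j$. In both cases $Q\geq4$ and $n\geq3$, so Theorems \ref{MainA} and \ref{MainB} apply to $\X_{Q,n}$.
\end{proof}

\end{document}
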